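# Polar codes for non-stationary channels: a short proof by cyclic shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahdavifar proved that polar codes approach the average capacity of any sequence of independent binary memoryless symmetric channels, with any scaling exponent $\mu>2+\log_2 3+1/\eta$. Here $\eta$ is the polarization speed of a test function. We prove this, with the better range $\mu>1/\eta$, in three short lemmas. The code is Arıkan's, with one cyclic shift at each node of the recursion. The proof applies the test function to the *mean* Bhattacharyya parameter of a list of channels. With a suitable shift, this mean obeys the same contraction inequality as in the stationary case.

## 1. Known results and the new theorem

Let $W_1,\dots,W_N$, with $N=2^n$, be independent binary memoryless symmetric (BMS) channels. They are known to both parties, and each is used once. Write $I(W)$ for the capacity in bits, and put
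$$Z(W)=\sum_o\sqrt{W(o|0)W(o|1)},\qquad \bar I=\frac1N\sum_{i=1}^N I(W_i).$$
For continuous outputs, sums over outputs become integrals.

For $z\in[0,1]$ let
$$J(z)=\bigl[z\sqrt{2-z^2},\;2z-z^2\bigr].$$
If all the $W_i$ are erasure channels, one may take $J(z)=\{2z-z^2\}$ throughout. In both cases every $y\in J(z)$ satisfies $z\le y\le\min(2z,1)$.

**Definition.** A *test function of speed* $\eta>0$ is a continuous concave function $f:[0,1]\to[0,\infty)$, positive on $(0,1)$, such that
$$f(z^2)+f(y)\le 2^{1-\eta}f(z)\qquad\text{for all } z\in[0,1],\ y\in J(z).\tag{1}$$

Necessarily $\eta\le1$: concavity gives $f(2z-z^2)\ge(1-z)f(z)$, and we may let $z\to0$.

### Previous work

Polar codes are due to Arıkan [1]. For identical channels, Hassani, Alishahi and Urbanke [2] used inequalities of the form (1) to bound the gap to capacity. Mondelli, Hassani and Urbanke [3] obtained a gap $O(N^{-1/\mu})$ for $\mu>\max(2,1/\eta)$, and the value $\mu=4.714$. Wang, Lin, Vardy and Gabrys [4] lowered this to $4.63$.

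For non-identical channels, Alsan and Telatar [5] proved polarization without a rate. The best quantitative result I know is the following.

> **Theorem (Mahdavifar [6, Theorem 7]).** Let $\eta$ be the constant that [6] associates with its test function. Let $\mu>2+\log_2 3+1/\eta$ and $P_e\in(0,1)$. For any $W_1,\dots,W_N$ one can construct a polar code with block error probability at most $P_e$ whose rate $R$ satisfies $N\le\kappa/(\bar I-R)^\mu$. The constant $\kappa$ depends only on $\mu$ and $P_e$.

In this statement a polar code may permute channels between polarization levels. Encoding and decoding take $O(N\log N)$ operations. Numerical evaluation of $\eta$ gives $\mu=7.34$ for erasure channels and $\mu=8.54$ in general. These are also the bounds quoted in [4].

I know of no later simplification of that proof. Among related works, Zorgui et al. [7] study the effect of channel ordering at finite length. Ozyilkan et al. [8] use random permutations and a concave potential to prove non-stationary source polarization, from which they derive a first-order optimality result for channel simulation.

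### What is new

**Theorem 1.** *Let $f$ be a test function of speed $\eta$, and let $\mu>1/\eta$. There is a constant $C=C(f,\mu)$ with the following property. For all $N=2^n$, all BMS channels $W_1,\dots,W_N$ and all $P_e\in(0,1)$, the deterministic construction below gives a polar code with block error probability at most $P_e$ and rate $R$ satisfying*
$$\bar I-R\le C\,(P_eN)^{-1/\mu}.$$
*Encoding and successive cancellation decoding take $O(N\log N)$ operations.*

Thus $N\le\kappa/(\bar I-R)^\mu$ with $\kappa=C^\mu/P_e$ whenever $R<\bar I$. Section 4 checks that the functions of [6] are test functions in our sense, so Theorem 1 contains Mahdavifar's theorem. Taking $P_e=N^{-1/2}$ shows that $\lim_N\bar I$ is achievable whenever it exists, which is [6, Theorem 8].

The resulting exponents are as follows.

| | Erasure channels | All BMS channels |
|---|---|---|
| [6], with numerically computed $\eta$ | 7.34 | 8.54 |
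| Theorem 1, proved entirely by hand | 4.82 | 8.43 |
| Theorem 1, with the numerical values of $\eta$ used in [6] | 3.75 | 4.96 |

The proof in [6] averages $f(Z)$ over individual channels. This average need not contract when very different channels are combined. That proof therefore sorts the channels, quantizes $[0,1]$ and skips some operations. It then needs a balanced partition of the channels, a second polarization stage, two coupled extremal processes and a binomial counting argument.

We use none of these steps. We average $Z$ first and apply $f$ afterwards. With this order of operations, a difference between the two combined channels can only help.

## 2. The code

Given BMS channels $U,V$ and independent uniform bits $s,t$, send $s\oplus t$ through $U$ and $t$ through $V$. Let $(U,V)^-$ be the channel from $s$ to the two outputs. Let $(U,V)^+$ be the channel from $t$ to the two outputs together with $s$. Both are BMS channels, and both are erasure channels if $U$ and $V$ are.

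We use the following textbook facts, where $u=Z(U)$ and $v=Z(V)$:
$$Z\bigl((U,V)^+\bigr)=uv,\qquad \sqrt{u^2+v^2-u^2v^2}\le Z\bigl((U,V)^-\bigr)\le u+v-uv,\tag{2}$$
$$I(W)\le1-Z(W)^2.\tag{3}$$
For erasure channels the upper bound in (2) is an equality.

**The tree.** Consider a list of channels $L=(U_0,\dots,U_{m-1},V_0,\dots,V_{m-1})$. For a *shift* $r\in\mathbb Z_m$, its two children are the lists
$$L_r^-=\bigl((U_i,V_{i+r})^-\bigr)_{i\in\mathbb Z_m},\qquad L_r^+=\bigl((U_i,V_{i+r})^+\bigr)_{i\in\mathbb Z_m}.$$
Start from $(W_1,\dots,W_N)$ in the given order and recurse, choosing one shift at each node. The leaves are single channels $Q_1,\dots,Q_N$, listed with minus before plus.

**Encoding.** Put message bits on a set $A$ of leaves and zeros on the others. A node receives words $s,t\in\{0,1\}^m$ from its minus and plus children. It assigns $s_i\oplus t_i$ to $U_i$ and $t_i$ to $V_{i+r}$. The word obtained at the root is transmitted.

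**Decoding.** At each node, the successive cancellation decoder first decodes $s$ recursively over $L_r^-$. Using the result, it then decodes $t$ over $L_r^+$.

Both procedures spend $O(m)$ operations at a node, hence $O(N\log N)$ in total. For every choice of shifts, Arıkan's argument gives
$$\sum_{i=1}^N I(Q_i)=N\bar I,\qquad \Pr(\text{block error})\le\sum_{i\in A}Z(Q_i).\tag{4}$$
For completeness, the appendix proves (2)–(4).

If all shifts are zero, this is Arıkan's code. In general it is a special case of the permuted transform of [6, Definition 1]. Interleavers inside the polar recursion were also studied, for identical channels, by Chiu [9].

## 3. Proof of Theorem 1

The first lemma says that two different channels satisfy the stationary inequality at their mean.

**Lemma 1.** *Let $f$ be a test function of speed $\eta$. For BMS channels $U,V$, put $z^\pm=Z((U,V)^\pm)$ and $z=\frac12(Z(U)+Z(V))$. Then*
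$$f(z^+)+f(z^-)\le2^{1-\eta}f(z).$$

*Proof.* Put $u=Z(U)$, $v=Z(V)$, $d=z^2-uv\ge0$ and $a=z\sqrt{2-z^2}\le1$. Since $uv=z^2-d$ and $u^2+v^2=2z^2+2d$, we have
$$u^2+v^2-u^2v^2-(a+d)^2=2d\,(1-a+uv)\ge0.$$
Hence (2) gives
$$z^+=z^2-d,\qquad a+d\le z^-\le 2z-z^2+d,$$
with equality on the right for erasure channels. So $z^-=y+d$ for some $y\in J(z)$.

The points $z^+,z^-$ are therefore obtained by moving the points $z^2\le y$ apart by $d$ each. Concavity and (1) give
$$f(z^+)+f(z^-)\le f(z^2)+f(y)\le2^{1-\eta}f(z).\qquad\square$$

Averaging over shifts extends this to lists. Write $Z(L)$ for the mean of $Z$ over the channels in a list $L$.

**Lemma 2.** *Let $f$ be a test function of speed $\eta$. At every node $L$, choose the least shift $r$ that minimizes $f(Z(L_r^+))+f(Z(L_r^-))$. Then*
$$\sum_{i=1}^N f(Z(Q_i))\le N^{1-\eta}\max f.$$

*Proof.* Fix a node $L=(U_0,\dots,U_{m-1},V_0,\dots,V_{m-1})$. Let $U$ be the channel that picks a uniform index $i$, uses $U_i$, and reveals $i$ along with the output. Define $V$ likewise. These are BMS channels, and they are erasure channels if their constituents are.

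The Bhattacharyya parameter of such a mixture is the mean of those of its constituents. In particular $\frac12(Z(U)+Z(V))=Z(L)$.

The channel $(U,V)^\pm$ is the same kind of mixture of the $m^2$ channels $(U_i,V_j)^\pm$. Each pair $(i,j)$ occurs for exactly one shift, so
$$\frac1m\sum_{r\in\mathbb Z_m}Z(L_r^\pm)=Z\bigl((U,V)^\pm\bigr).$$
Jensen's inequality and Lemma 1 now give
$$\frac1m\sum_{r\in\mathbb Z_m}\Bigl[f(Z(L_r^+))+f(Z(L_r^-))\Bigr]\le2^{1-\eta}f(Z(L)).\tag{5}$$
The minimizing shift does at least as well as this average. So the sum of $f(Z(L))$ over the nodes of a level is multiplied by at most $2^{1-\eta}$ at each of the $n$ steps. $\square$

Lemma 2 already improves the polarization speed $\eta/(1+\eta)$ of [6, Theorem 3] to $\eta$. To count the leaves with $Z\le P_e/N$, we want a test function that vanishes very slowly at $0$. The idea of adding such a term to $f$ comes from Mondelli, Hassani and Urbanke [3].

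**Lemma 3.** *Let $f$ be a test function of speed $\eta$. Let $\alpha,\theta>0$ satisfy $\alpha+\theta<\eta$, and put $g(z)=z^\alpha(1-z^2)$. Then $F=g+Kf$ is a test function of speed $\theta$ for some $K>0$.*

*Proof.* The function $g=z^\alpha-z^{2+\alpha}$ is concave, so $F$ is concave. Let $y\in J(z)$. Since $z\le y\le2z$, we have $g(y)\le2^\alpha g(z)$. Also $g(z^2)=z^\alpha(1+z^2)g(z)$. Therefore
$$g(z^2)+g(y)\le(2z^\alpha+2^\alpha)\,g(z).\tag{6}$$
As $\alpha<1-\theta$, we can fix $c\in(0,1)$ with $2c^\alpha+2^\alpha\le2^{1-\theta}$. Define $K$ by
$$K\,(2^{1-\theta}-2^{1-\eta})=8/f(c).$$

For $z\le c$, both $g$ and $f$ satisfy (1) with $\theta$ in place of $\eta$. Hence so does $F$.

For $z>c$, concavity gives $f(z)\ge(1-z)f(c)$. The right side of (6) is then at most $8(1-z)\le8f(z)/f(c)$, so
$$F(z^2)+F(y)\le\Bigl(\frac8{f(c)}+2^{1-\eta}K\Bigr)f(z)=2^{1-\theta}Kf(z)\le2^{1-\theta}F(z).\qquad\square$$

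**Proof of Theorem 1.** Fix $\alpha\in(0,1/\mu]$ with $1/\mu+2\alpha<\eta$, and put $\theta=1/\mu+\alpha$. Take $F$ from Lemma 3, and choose the shifts by Lemma 2 applied to $F$. Put
$$z_i=Z(Q_i),\qquad A=\{i:z_i\le P_e/N\},\qquad R=|A|/N.$$
By (4), the block error probability is at most $P_e$.

We have $I(Q_i)\le1$ and $F(z)\ge z^\alpha(1-z^2)$. Hence (4), (3) and Lemma 2 give
$$N(\bar I-R)\le\sum_{i\notin A}(1-z_i^2)\le\Bigl(\frac N{P_e}\Bigr)^{\alpha}\sum_{i=1}^NF(z_i)\le P_e^{-\alpha}N^{1-1/\mu}\max F.$$
Since $\alpha\le1/\mu$, the theorem holds with $C=\max F$. $\square$

## 4. Test functions

### 4.1 Exponents verified by hand

Both functions below vanish at $0$ and $1$, so it suffices to check (1) for $0<z<1$.

**Erasure channels.** Take the classical choice $f(z)=\sqrt{z(1-z)}$. By Cauchy–Schwarz,
$$\frac{f(z^2)+f(2z-z^2)}{f(z)}=\sqrt{z(1+z)}+\sqrt{(1-z)(2-z)}\le\sqrt3.$$
Thus $1/\eta=2/\log_2(4/3)<4.82$.

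**All BMS channels.** Take $f(z)=(z(1-z^2))^{2/3}$. It is an increasing concave function of a concave function, so it is concave.

For $y\in J(z)$ we have $y\le z(2-z)$ and $1-y^2\le(1-z^2)^2$. Put $w=z(1-z)\le\frac14$. Hölder's inequality gives
$$\begin{aligned}
\frac{f(z^2)+f(y)}{f(z)}&\le z^{2/3}(1+z^2)^{2/3}+(1-z^2)^{2/3}(2-z)^{2/3}\\
&\le(1+w)^{2/3}\bigl[(1+z^2)^2+(2-z)^2\bigr]^{1/3}.
\end{aligned}$$
The bracket equals $5-4z+3z^2+z^4$, which is at most $5-4w$. The polynomial $(1+w)^2(5-4w)$ has derivative $6(1+w)(1-2w)$, so its maximum on $[0,\frac14]$ is $25/4$. Hence (1) holds with $2^{1-\eta}=(25/4)^{1/3}$, and
$$1/\eta=3/\log_2(32/25)<8.43.$$

Both numerical bounds of [6] therefore follow without any computer calculation.

### 4.2 The functions used by Mahdavifar

The theorem in [6] is stated for the concave function $f(z)=(z(1-z))^b$ with $0<b<1$. There $2^{-\eta}$ is defined as the supremum of a ratio over a set of pairs $(z,z')$ that contains the diagonal $z'=z$. On the diagonal the ratio is
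$$\sup_{y\in J(z)}\frac{f(z^2)+f(y)}{2f(z)}.$$
So (1) holds with the $\eta$ of [6], and Theorem 1 covers the whole range $\mu>2+\log_23+1/\eta$.

For its numerical bounds, [6] uses two functions from [2]. With $w=z(1-z)$, they are, up to a constant factor:

- $f=w^{2/3}$ for erasure channels, with speed $\approx0.2669$;
- $f=Pw^{3/4}$, where $P=8z^2+5z+19$, for all BMS channels, with speed $\approx0.202$.

The second function is also concave. Indeed, $w\le\frac14$, $P\ge19$ and $5+6z-32z^2<6$, so
$$w^{5/4}f''=16w^2+\tfrac32(5+6z-32z^2)w-\tfrac3{16}(1+4w)P\le1+\tfrac94-\tfrac{57}{16}<0.$$
With these speeds, Theorem 1 gives $\mu=3.75$ and $\mu=4.96$. These two values rely on the numerical maximizations reported in [2, 6], just as $7.34$ and $8.54$ do. Nothing else in this paper relies on them.

## 5. Remarks

1. **Storage.** All the shifts together take $\sum_{j<n}2^j(n-j-1)=N-n-1$ bits. The scheme of [6] stores a general permutation at each node and a table of skipped operations.

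2. **Design cost.** As in [6], the design uses exact Bhattacharyya parameters, and the complexity bound concerns encoding and decoding. Trying every shift at every node uses fewer than $N^2$ such parameters, more than the $O(N\log N)$ used for sorting in [6]. The search can be replaced by independent uniform shifts. By (5), the bound on $\bar I-R$ then holds in expectation, and the error bound holds for every outcome.

3. **The unmodified transform.** Mahdavifar asked whether sorting and skipping are necessary. Theorem 1 uses neither. It does not settle his further question of whether Arıkan's transform with no permutations at all polarizes every sequence quickly.

## Appendix: the standard facts

These arguments are classical; see [1, 10].

**Proof of (3).** For a uniform input $X$ with output $O$, put $\beta=\mathbb E[(-1)^X\mid O]$ and $\zeta=\sqrt{1-\beta^2}$. Then $Z(W)=\mathbb E\zeta$. The power series of the binary entropy gives
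$$I(W)=\mathbb E\sum_{k\ge1}\frac{\beta^{2k}}{2k(2k-1)\ln2}.$$
The coefficients are positive and sum to $1$. Hence $I(W)\le\mathbb E\beta^2=1-\mathbb E\zeta^2\le1-Z(W)^2$.

**Proof of (2).** The plus channel has transition probabilities $\frac12U(o|s\oplus t)V(o'|t)$, so the sum defining its Bhattacharyya parameter factors as $uv$.

For the minus channel the biases $\beta$ multiply. Its Bhattacharyya parameter is therefore $\mathbb E\,\phi(\zeta_U,\zeta_V)$, where $\zeta_U,\zeta_V$ are independent and
$$\phi(p,q)=\sqrt{p^2(1-q^2)+q^2}.$$
This function is symmetric, and convex in each variable on $[0,1]$. Applying Jensen's inequality twice gives the lower bound. Convexity also gives
$$\phi(p,q)\le(1-p)\phi(0,q)+p\,\phi(1,q)=p+q-pq,$$
which yields the upper bound. Equality holds for erasure channels, which are the channels with $\zeta\in\{0,1\}$.

**Proof of (4).** The chain rule gives $I((U,V)^-)+I((U,V)^+)=I(U)+I(V)$. This proves the first statement.

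For the second, suppose first that all leaf bits are independent and uniform, and that the decoder is told the true earlier bits. At any node the pairs $(U_i,V_{i+r})$ are disjoint. So $s$ is seen through the independent channels of $L_r^-$, and, with $s$ revealed, $t$ is seen through those of $L_r^+$.

From the log-likelihood ratios $\ell,\ell'$ of $s_i\oplus t_i$ and $t_i$, the decoder computes
$$\ell^-=2\operatorname{artanh}\bigl(\tanh(\ell/2)\tanh(\ell'/2)\bigr),\qquad \ell^+=(-1)^{s_i}\ell+\ell'.$$
By induction, at leaf $i$ it obtains the log-likelihood ratio of $Q_i$. By the Bhattacharyya bound, this ratio is zero or has the wrong sign with probability at most $Z(Q_i)$.

Now multiply every ratio by $(-1)^x$, where $x$ is the true value of the bit it describes. The first update rule is unchanged, and the second becomes $\ell+\ell'$. By channel symmetry, the joint law of these normalized ratios at the root does not depend on the transmitted word. So the bound $Z(Q_i)$ holds for every fixed assignment of leaf bits, including those with zeros outside $A$.

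The actual decoder agrees with this assisted decoder up to and including its first error. A union bound over $A$ completes the proof.

## References

[1] E. Arıkan, Channel polarization: a method for constructing capacity-achieving codes for symmetric binary-input memoryless channels, *IEEE Trans. Inf. Theory* 55 (2009), 3051–3073.

[2] S. H. Hassani, K. Alishahi and R. Urbanke, Finite-length scaling for polar codes, *IEEE Trans. Inf. Theory* 60 (2014), 5875–5898.

[3] M. Mondelli, S. H. Hassani and R. Urbanke, Unified scaling of polar codes: error exponent, scaling exponent, moderate deviations, and error floors, *IEEE Trans. Inf. Theory* 62 (2016), 6698–6712.

[4] H.-P. Wang, T.-C. Lin, A. Vardy and R. Gabrys, Sub-4.7 scaling exponent of polar codes, arXiv:2204.11683.

[5] M. Alsan and E. Telatar, A simple proof of polarization and polarization for non-stationary memoryless channels, *IEEE Trans. Inf. Theory* 62 (2016).

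[6] H. Mahdavifar, Polar coding for non-stationary channels, *IEEE Trans. Inf. Theory* 66 (2020); arXiv:1611.04203.

[7] M. Zorgui, M. E. Fouda, Z. Wang, A. M. Eltawil and F. Kurdahi, Non-stationary polar codes for resistive memories, arXiv:1904.08966.

[8] E. Ozyilkan, S. M. Sriramu, E. Erkip, A. B. Wagner and J. Ballé, SoftBinary coding: a new information-theoretic paradigm for neural compression via fast channel simulation, arXiv:2606.29578.

[9] M.-C. Chiu, Interleaved polar (i-polar) codes, arXiv:1908.00708.

[10] T. Richardson and R. Urbanke, *Modern Coding Theory*, Cambridge University Press, 2008, Chapter 4.
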